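\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\W}{\mathcal{W}}
\newcommand{\rid}{\rho_{\rm id}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Rigorous bounds in the classical field approximation --
linear growth of the critical temperature and energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Bose-Einstein condensation of a classical field on a periodic
three-dimensional grid in the thermodynamic limit. We prove that weak
repulsion lowers the critical density by an amount of exactly first order in
the scattering length $a_s$. The constants are explicit and independent of
the momentum cut-off, and the bounds persist when the cut-off is removed. In
the customary form $\Delta T_c/T_0=c\,a_sn^{1/3}$ they read
$0.026\le c\le20$. To our knowledge this is the first proof that $c$ is
strictly positive in the classical field theory. We also show that the
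critical energy grows linearly with $a_s$, even after the mean-field energy
is subtracted. The proof combines the infrared bound with a localized form of
the skeleton inequalities, which stays finite at the critical point.
\end{abstract}

\maketitle

\section{Introduction}

Experiments on dilute atomic gases are now accurate enough to resolve the
effect of interactions on the temperature of Bose-Einstein condensation
\cite{Smith}. For a uniform gas the theory of this effect is delicate.
Mean-field theory gives no shift, and perturbation theory has infrared
divergences at the transition. Baym {\it et al.} \cite{Baym} argued that the
leading shift comes from the highly occupied long-wavelength modes. It can
then be computed in the classical field approximation, and it should have the
form
\begin{equation}
\label{law}
\Delta T_c/T_0=c\,a_sn^{1/3},
\end{equation}
where $a_s$ is the scattering length, $n$ is the density and $T_0$ is the
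critical temperature without interactions. Schmidt {\it et al.}
\cite{Schmidt} simulated a classical field in a finite periodic box. They
examined the role of the momentum cut-off and found that the cross-over
energy increases with $a_s$, but they could not determine the size of the
temperature shift. Monte Carlo calculations for the classical field give
$c=1.32\pm0.02$ \cite{AM} and $c=1.29\pm0.05$ \cite{KPS}. Dynamical
simulations \cite{DM} and resummed perturbation series \cite{Kastening} agree
with these values.

Much less has been proved. For the classical field, the infrared bound of
Fr\"ohlich, Simon and Spencer \cite{FSS} gives $c\ge0$, which allows the
first-order shift to vanish. The skeleton inequalities of Brydges, Fr\"ohlich
and Sokal \cite{skeleton,BFS} control the field uniformly in the cut-off, but
only where the correlation length is short. Such control can bound $c$ from
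above, but not from below. For the quantum gas there are upper bounds on the
shift of order $(a_sn^{1/3})^{1/2}$ \cite{SU,Nam}, and a positive linear
shift has been derived within the Bogoliubov variational approximation
\cite{NRS}. Our aim is to prove, for the interacting classical field with no
further approximation, that the shift is positive and linear, and that it
remains so as the cut-off goes to infinity.

In Section \ref{method} we define the model, state the result and derive the
correlation inequalities we need. Section \ref{box} treats the thermodynamic
limit of the periodic box. In Section \ref{shift} we bound the critical
density from both sides. In Section \ref{energy} we turn to the critical
temperature and energy and compare with earlier estimates. Section
\ref{summary} contains a summary.

\section{The method}
\label{method}

We consider a complex field $\Psi$ on a periodic cubic grid with spacing $b$
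and $M=L^3$ points, $L$ even. The momentum cut-off is $\pi\hbar/b$ and the
volume is $V=Mb^3$. The energy is that of the lattice Gross-Pitaevskii
equation,
\begin{equation}
H=b^3\sum_{\bf r}\Big[-\frac{\hbar^2}{2m}\bar\Psi\Delta\Psi
+\frac g2|\Psi|^4\Big],\qquad g=\frac{4\pi\hbar^2a_s}{m}>0,
\end{equation}
where $\Delta$ is the nearest-neighbor Laplacian. We use the grand canonical
ensemble at temperature $T$ with a prescribed mean density $n=N/V$. Put
\begin{equation}
\lambda^2=\frac{2\pi\hbar^2}{mk_BT},\qquad
\xi=\frac{\lambda^2}{32\pi^2a_s},\qquad
\eps=\frac b\xi=\frac{32\pi^2a_sb}{\lambda^2}.
\end{equation}
We measure lengths in units of $\xi$ and write
$\Psi=(4\pi/\lambda^2\xi)^{1/2}\psi$. The Gibbs weight becomes $e^{-S}$ with
\begin{equation}
\label{action}
S=\int_x\Big[-\bar\psi\Delta\psi+\frac12|\psi|^4-\mu|\psi|^2\Big],
\qquad \int_x\equiv\eps^3\sum_x .
\end{equation}
The parameter $\eps$ is small for weak interactions on a given grid, and also
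for a large cut-off at a given interaction strength.

Convolutions, Fourier transforms and the product $(f,f')=\int ff'$ are taken
with the measure $\int_x$. Powers of functions are pointwise, and $\int_p$ is
the integral over the Brillouin zone with the measure ${\rm d}^3p/(2\pi)^3$.
Let $\omega(p)=2\eps^{-2}\sum_i(1-\cos\eps p_i)$. The free propagators are
$\hat C_\kappa=1/(\omega+\kappa^2)$ and $C=C_0$. The ideal field condenses at
the density
\begin{equation}
\rid=C(0)=\frac{\Sigma}{4\pi\eps},\qquad\Sigma=3.1759\ldots,
\end{equation}
that is, at $n_{\rm id}=\Sigma/(\lambda^2b)$. The single-particle density
matrix, the density and the condensate density are
\begin{equation}
G_L(x-y)=\langle\psi_x\bar\psi_y\rangle,\qquad \rho_L=G_L(0),\qquad
\sigma_L=(\eps L)^{-3}\int G_L .
\end{equation}
Thus $\sigma_L/\rho_L$ is the relative population of the zero-momentum mode.

\medskip\noindent{\bf Theorem.} {\it Let $\gamma_-=4.5\times10^{-4}$ and
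$\gamma_+=0.34$. There is $\eps_0>0$ with the following property. Let
$\eps<\eps_0$ and $\rho>0$, and let $\mu_L$ be any chemical potentials for
which $\rho_L\to\rho$ as $L\to\infty$.

(a) If $4\pi(\rid-\rho)\ge\gamma_+$, then $\sigma_L\to0$.

(b) If $4\pi(\rid-\rho)\le\gamma_-$, then $\liminf\sigma_L>0$.}
\medskip

In physical units, condensation sets in at
\begin{equation}
\label{nc}
n_c=n_{\rm id}-32\pi^2\gamma_c\,\frac{a_s}{\lambda^4},\qquad
\gamma_-\le\gamma_c\le\gamma_+ .
\end{equation}
The density $n_{\rm id}$ diverges as $b\to0$, while the bounds on the shift
do not contain $b$.

The proof rests on three known results. The first is the infrared bound
\cite{FSS}: for every $\mu$,
\begin{equation}
\label{IR}
0\le\hat G_L(p)\le1/\omega(p),\qquad p\ne0 .
\end{equation}

The second is Ginibre's pair of inequalities \cite{Ginibre}. Take any
nonnegative hopping amplitudes and any single-site weights depending only on
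$|\psi_x|$. Then real parts $A,A'$ of monomials in $\psi,\bar\psi$ satisfy
$\langle A\rangle\ge0$ and
$\langle A;A'\rangle\equiv\langle AA'\rangle-\langle A\rangle\langle A'\rangle\ge0$.
Applied to the phases at fixed moduli, they show that the logarithm of the
joint density of the moduli has nonnegative mixed derivatives. Increasing
functions of the moduli are therefore positively correlated \cite{FKG}. It
follows that $\langle A\rangle$, and the mean of any increasing function of
the moduli, increase with the chemical potential at each site. We call this
property {\it monotonicity}. Sending the chemical potential to $-\infty$
outside a cube $\Omega$ gives the Dirichlet system, in which $\psi=0$ outside
$\Omega$. Its averages of such functions increase with $\Omega$ and lie below
the periodic ones.

The third is the random walk representation \cite{walk}. We state it for a
finite system, periodic or Dirichlet. For $t_z\ge0$, replace $|\psi_z|^2$ by
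$|\psi_z|^2+t_z$ in the last two terms of (\ref{action}). Let $Z(t)$,
$\langle\cdot\rangle_t$ and $G_t(x,y)$ be the resulting partition function,
average and density matrix. The replacement lowers the chemical potential at
$z$ by $t_z$, so $0\le G_{t+t'}\le G_t\le G\equiv G_0$. Let a continuous-time
walk ${\sf x}_u$ with generator $\Delta$ start at $x$. In the Dirichlet case
it is killed on leaving $\Omega$. Let $\eps^3\tau_z$ be the time it has spent
at $z$ up to time $u$, and define
\begin{equation}
\W^t_{xy}[f]=\eps^{-3}\int_0^\infty{\rm d}u\;
\mathbb E_x\Big[1_{\{{\sf x}_u=y\}}\frac{Z(t+\tau)}{Z(t)}f(\tau)\Big],
\qquad\W=\W^0 .
\end{equation}
Then for polynomials $f$,
\begin{equation}
\label{RW}
\langle\psi_x\bar\psi_yf(|\psi|^2)\rangle_t
=\W^t_{xy}\big[\langle f(|\psi|^2+\tau)\rangle_{t+\tau}\big].
\end{equation}
In particular $\W^t_{xy}[1]=G_t(x,y)$.

We now draw some consequences, following the technique of \cite{skeleton}.
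Cutting the walk at its visits to $z$ and $z'$, and using the Markov property
and monotonicity, we get
\begin{align}
\W^t_{xy}[\tau_z]&=\W^t_{xz}[G_{t+\tau}(z,y)]\le G(x,z)G(z,y),\label{one}\\
\W_{xy}[\tau_z\tau_{z'}]&\le G(x,z)G(z,z')G(z',y)+(z\leftrightarrow z').
\label{two}
\end{align}
By (\ref{RW}), the response to the chemical potential at $z$ is
\begin{equation}
\label{F}
F_t(x,y;z)\equiv\langle\psi_x\bar\psi_y;|\psi_z|^2\rangle_t
=\W^t_{xy}[\tau_z]-\W^t_{xy}[G_t(z,z)-G_{t+\tau}(z,z)]\le G(x,z)G(z,y).
\end{equation}
Integrating it gives
\begin{equation}
\label{tree}
G_t(x,y)-G_{t+\tau}(x,y)=\int_0^1{\rm d}s\int_z\tau_zF_{t+s\tau}(x,y;z)
\le\int_z\tau_zG(x,z)G(z,y).
\end{equation}
Let $U(x,y;z)=\int_{z'}G(x,z')G(z',z)^2G(z',y)$. We insert (\ref{tree}) into
the identities in (\ref{one}) and (\ref{F}) and use the inequality in
(\ref{one}) once more:
\begin{equation}
\label{lower}
\W^t_{xy}[\tau_z]\ge G_t(x,z)G_t(z,y)-U(x,y;z),\qquad
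F_t(x,y;z)\ge G_t(x,z)G_t(z,y)-2U(x,y;z).
\end{equation}

Finally, integration by parts in $\psi_0$, followed by (\ref{RW}) and
(\ref{one}), gives the exact equation
\begin{equation}
\label{EOM}
K(x)\equiv\eps^{-3}\delta_{x,0}+\Delta_yG(x,y)\big|_{y=0}
=\big\langle\psi_x\bar\psi_0(|\psi_0|^2-\mu)\big\rangle
=\W_{x0}\big[2G_\tau(0,0)-\mu\big].
\end{equation}
In a translation invariant state $\hat K=1-\omega\hat G$, so (\ref{IR}) says
that $\hat K\ge0$.

The idea of the proof is as follows. At second order in the interaction, the
self-energy $\hat K/\hat G$ increases logarithmically with momentum. This is
the mechanism behind the estimate in \cite{Baym}. If the self-energy is
nonnegative at one scale, it must then be strictly positive at all
sufficiently short scales, where it depletes the thermal cloud. Hence we need
to control only distances up to about $\xi$, and not the critical
fluctuations themselves.

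\section{Classical field in a large periodic box}
\label{box}

In this section $\eps$ is fixed. We begin with some a priori bounds. For
$\mu<0$ we have $Z(\tau)/Z(0)\le e^{\mu\int\tau}$, and so
\begin{equation}
\label{negative}
\int_yG(x,y)\le1/|\mu| .
\end{equation}
On the periodic grid, (\ref{IR}) and (\ref{EOM}) give
$0\le K(0)\le(2\rho_L-\mu)\rho_L$, that is, $\mu\le2\rho_L$. The sequence
$\mu_L$ in the Theorem is therefore bounded. Integration by parts and
H\"older's inequality give
\begin{equation}
\langle|\psi_0|^{2j+4}\rangle\le\mu\langle|\psi_0|^{2j+2}\rangle
+(j+1)\eps^{-3}\langle|\psi_0|^{2j}\rangle .
\end{equation}
For bounded $\mu$, all moments are thus bounded uniformly in $L$.

We write $f\preceq f'$ when both $f$ and $f'-f$ are positive definite, that
is, $0\le\hat f\le\hat f'$. In three dimensions the Riemann sums of
$1/\omega$ over $p\neq0$ converge to the integral. By (\ref{IR}), every
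pointwise limit $\tilde G$ of the functions $G_L$ has the form
\begin{equation}
\label{form}
\tilde G=\sigma+G_{\rm th},\qquad\sigma=\lim\sigma_L,\qquad
G_{\rm th}\preceq C,
\end{equation}
and $G_{\rm th}$ vanishes at infinity.

By monotonicity, the Dirichlet averages converge as $\Omega$ grows to a
translation invariant limit. From now on $G=G^\mu$ denotes the density matrix
of this limit, and $G_\Omega$ that of the cube. As an increasing limit of
continuous increasing functions, $G^\mu(x)$ is increasing and left continuous
in $\mu$. We define
\begin{equation}
\gamma(\mu)=4\pi[\rid-G(0)],\qquad \nu(\mu)=2G(0)-\mu,\qquad X(\mu)=\int G .
\end{equation}
The first lemma transfers the infrared bound to $G$. It is a version of the
uniqueness theorem for plane rotators in \cite{MMP}.

\medskip\noindent{\bf Lemma 1.} {\it For all $\mu$ outside a countable set,
$G_L\to G^\mu$ pointwise. We call these values regular.}

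\smallskip\noindent{\it Proof.}
Switch on hopping terms continuously. By Ginibre's inequalities, each of them
raises $\ln Z$ by an amount between zero and a constant. Hence $\ln Z$ is
superadditive for Dirichlet cubes, and periodic and Dirichlet cubes have the
same limiting pressure. The pressure is convex in $\mu$, so it is
differentiable outside a countable set. Where it is differentiable, both mean
densities converge to its derivative. Since
$G_\Omega(x,x)\le G(0)\le\liminf\rho_L$, we obtain $\rho_L\to G(0)$.

Take any limit of the periodic states. Its moduli dominate those of the
Dirichlet limit stochastically, and the means of $|\psi_x|^2$ agree. The
moduli therefore have the same joint law in the two states.

We claim that $\langle\psi_0\bar\psi_yf\rangle$ is the same in both states
for every $y$ and every monomial $f$ in the variables $|\psi_z|^2$. This is
true for $y=0$. Suppose it is true for some $y$. Integration by parts in
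$\psi_y$ expresses the sum of $\langle\psi_0\bar\psi_{y'}f\rangle$ over the
neighbors $y'$ of $y$ through averages already known to agree. By
monotonicity, each term of the sum is at least as large in the periodic limit
as in the Dirichlet limit. So the terms agree one by one. The claim follows
by induction, and $f=1$ gives the lemma. $\square$
\medskip

Let $\mu_c=\sup\{\mu:\sigma_L(\mu)\to0\}$. The a priori bounds and
(\ref{form}) give $0\le\mu_c\le2\rid$.

\medskip\noindent{\bf Lemma 2.} {\it
(i) For $\mu<\mu_c$, $\sigma_L(\mu)\to0$. For $\mu>\mu_c$,
$\liminf\sigma_L(\mu)>0$.

(ii) For $\mu\le\mu_c$, $G\preceq C$. In particular
$|G(x)-C(x)|\le\gamma(\mu)/4\pi$.

(iii) There is $\mu_*<\mu_c$ with $X(\mu_*)=36$.

(iv) If $\mu_L\to\mu<\mu_*$, then $\rho_L(\mu_L)\to G^\mu(0)$.}

\smallskip\noindent{\it Proof.}
At regular points $\sigma_L$ converges, by (\ref{form}). Together with
monotonicity this gives (i). Statement (ii) holds at regular $\mu<\mu_c$, and
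it extends to all $\mu\le\mu_c$ by left continuity.

For (iii), let $X_\Omega=\max_x\int_yG_\Omega(x,y)$. Inequality (\ref{F})
gives $0\le\partial_\mu X_\Omega\le X_\Omega^2$ almost everywhere. Hence
$1/X_\Omega$, and its limit $1/X$, are Lipschitz functions of $\mu$ with
constant one. By (\ref{negative}), $X\to0$ as $\mu\to-\infty$. By (i) and
(\ref{form}), $X=\infty$ at regular $\mu>\mu_c$, so $1/X(\mu_c)=0$. This
proves (iii).

For $\mu\le\mu_*$, (\ref{F}) gives
$\partial_\mu G_\Omega(0,0)\le\int G^2\le36\rid$. Thus $G^\mu(0)$ is
continuous there. Comparison with regular points on both sides of $\mu$ gives
(iv). $\square$
\medskip

We come to the main estimate. It involves the weight
$\chi(x)=e^{-|x|^2/R^2}$, where $R>0$ is arbitrary. For $\chi=1$, inequality
(\ref{Kup}) below is the second-order skeleton inequality \cite{skeleton}.
Its error term has an infrared divergence when $G$ is replaced by $C$. The
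weight removes this divergence.

\medskip\noindent{\bf Lemma 3.} {\it The Dirichlet limit satisfies
$K\le\nu G$ and
\begin{equation}
\label{Kup}
K\le\nu G-2\,G*(\chi G^3-Q),
\end{equation}
where
\begin{equation}
\label{Q}
Q=G\,[G^2*(\chi G^2)]+2\chi G\,[G^2*G^2]+2\chi G\,[G^2*(\chi G^2)] .
\end{equation}
Let $\tilde G$ be either $G^\mu$ or a limit of periodic density matrices with
$\mu_L\to\mu$, and let $\tilde K=\eps^{-3}\delta_{x,0}+\Delta\tilde G$. Then,
with the same $\nu=\nu(\mu)$,}
\begin{equation}
\label{Klow}
\tilde K\ge\nu\tilde G-2\,\tilde G*\tilde G^3 .
\end{equation}

\noindent{\it Proof.}
The bound $K\le\nu G$ follows from (\ref{EOM}) and monotonicity. For
(\ref{Kup}) we work in a Dirichlet cube and omit the index $\Omega$. Put
$t=\chi\tau\le\tau$, so that $G_\tau(0,0)\le G_t(0,0)$. From
$G_{st}^2\ge G^2-2G(G-G_{st})$ and (\ref{tree}),
\[
G_{st}(0,z)^2\ge G(0,z)^2-2s\int_{z'}t_{z'}G(0,z)G(z,z')G(z',0).
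\]
The identity in (\ref{tree}) and the second bound in (\ref{lower}) now give
\[
G(0,0)-G_\tau(0,0)\ge\int_zt_zG(0,z)^2-2\int_zt_zU(0,0;z)
-\int_z\int_{z'}t_zt_{z'}G(0,z)G(z,z')G(z',0).
\]
We apply $\W_{x0}$ to the three terms on the right, using (\ref{lower}),
(\ref{one}) and (\ref{two}), respectively. As $\Omega$ grows, each resulting
integral converges monotonically. The first term yields $G*(\chi G^3)$ and
the first term of $Q$. The other two yield the second and third terms of $Q$.
Substitution into (\ref{EOM}) proves (\ref{Kup}).

For (\ref{Klow}), fix a cube $\Omega\ni0$ inside the periodic box.
Monotonicity and (\ref{tree}) give
\[
G_{L,\tau}(0,0)\ge G_{\Omega,\tau}(0,0)\ge G_\Omega(0,0)
-\int_{z\in\Omega}\tau_zG_L(z)^2 .
\]
By (\ref{EOM}) and (\ref{one}),
\[
K_L(x)\ge[2G_\Omega(0,0)-\mu_L]\,G_L(x)
-2\int_{z\in\Omega}G_L(x-z)G_L(z)^3 .
\]
We first let $L\to\infty$ and then let $\Omega$ grow. The same argument works
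with a large Dirichlet cube in place of the periodic box. $\square$
\medskip

Note that (\ref{Klow}) contains the Dirichlet value of $\nu$ even if
$\tilde G\ne G$. For this reason we need no assumption on the order of the
transition.

\section{Shift of the critical density}
\label{shift}

We now take $\eps$ small. We use standard properties of the free lattice
propagators \cite{LL}. One has $0\le C_\kappa\le C\le{\rm const}/(|x|+\eps)$
and, for $|x|/\eps\to\infty$,
\begin{equation}
\label{free}
C(x)=\frac{1+O(\eps^2/|x|^2)}{4\pi|x|},\qquad
Y(x)\equiv\int_p\frac{1-\cos p\cdot x}{\omega^2}=\frac{|x|}{8\pi}[1+o(1)].
\end{equation}
As $\eps\to0$, the lattice heat kernel and $C_\kappa$ with $\kappa>0$ tend to
their continuum forms, with uniformly exponential tails. The limits of free
diagrams below follow from these facts by dominated convergence. We take
limits only of free quantities, so the errors are uniform in the interacting
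state.

We also use a {\it comparison principle}. Consider a diagram whose lines are
nonnegative positive definite functions. Its value cannot decrease when a
line $f$ is replaced by a nonnegative $f'\succeq f$. To see this, multiply
every line by $e^{-\eta|x|^2}$, write the diagram as a momentum integral of a
product of nonnegative factors, and let $\eta\downarrow0$. The weight $\chi$
is an admissible line.

Let $\mu\le\mu_c$, and let $h\ne0$ be nonnegative, summable and positive
definite. Then $\theta=h*G/(h,G)$ is positive definite and
$0\le\theta\le\theta(0)=1$. Testing (\ref{Kup}) with $h$ gives
\begin{equation}
\label{test}
0\le\frac{(h,K)}{(h,G)}\le\nu-2\int\theta\chi G^3+2\int\theta Q .
\end{equation}
The last term is bounded uniformly in the cut-off by the next lemma, in which
$\|f\|^2=\int_0^\infty f(r)^2{\rm d}r$.

\medskip\noindent{\bf Lemma 4.} {\it Fix $R$ and functions $f_\eps$ with
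$0\le f_\eps(x)\le{\rm const}/(1+|x|)$ that converge locally uniformly to a
nonzero radial function $f$. For small $\eps$, if $G\preceq C$ and
$\theta\preceq\Gamma f_\eps$ for some $\Gamma>0$, then}
\begin{equation}
\label{Qbound}
16\pi^2\int\theta Q\le0.198\,\Gamma\sqrt R\,\|f\|+0.595\,R .
\end{equation}

\noindent{\it Proof.}
Let $J[f_1,f_2]=16\pi^2\int f_1C\,[C^2*(f_2C^2)]$. We use $\theta\le1$ in the
last two terms of (\ref{Q}) and then apply the comparison principle:
\[
16\pi^2\int\theta Q\le\Gamma J[f_\eps,\chi]+2J[\chi,1]+2J[\chi,\chi].
\]
In the limit $\eps\to0$ the angular integrations are elementary. They give
\[
J[f_1,f_2]\to\frac\pi{16}\int_0^\infty{\rm d}v\,q(v)
\int_0^\infty{\rm d}r\,f_1(r)f_2(vr),\qquad
q(v)=\frac{2}{\pi^2v}\ln\Big|\frac{1+v}{1-v}\Big| .
\]
For $|s|<1$ one has $\int q\,v^s\,{\rm d}v=(2/\pi s)\tan(\pi s/2)$. Thus $q$
is a probability density and $\int q\,v^{-1/2}{\rm d}v=4/\pi$. By the Schwarz
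inequality, the limit of $J[f_\eps,\chi]$ is at most
$\frac14\|f\|\|\chi\|$, where $\|\chi\|^2=\sqrt{\pi/8}\,R$.

The limit of $J[\chi,1]$ is $\pi^{3/2}R/32$. That of $J[\chi,\chi]$ has the
additional factor $\int q\,(1+v^2)^{-1/2}{\rm d}v$. The measure
$q\,{\rm d}v$ is invariant under $v\to1/v$, so this factor equals
$\frac12\int q\,(1+v)(1+v^2)^{-1/2}{\rm d}v\le1/\sqrt2$. Finally,
$\frac14(\pi/8)^{1/4}<0.198$ and $(2+\sqrt2)\pi^{3/2}/32<0.595$. $\square$

\medskip\noindent{\it Proof of part (a) of the Theorem.}
We shall show that, for small $\eps$,
\begin{equation}
\label{gammastar}
\gamma(\mu_*)<0.34 .
\end{equation}
This is enough. Under the hypothesis of (a) it gives
$\rho<G^{\mu_*}(0)\le\liminf\rho_L(\mu_*)$. Hence $\mu_L<\mu_*$ for large
$L$, and $\sigma_L(\mu_L)\le\sigma_L(\mu_*)\to0$.

Set $\mu=\mu_*$. Since $G\ge0$, we have $\hat G\le\min(36,1/\omega)$.
Therefore
\begin{equation}
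\label{bubble}
\int G^2\le\frac1{2\pi^2}\int_0^\infty p^2\min(36,p^{-2})^2{\rm d}p+o(1)
=\frac4{\pi^2}+o(1).
\end{equation}
We sum (\ref{Klow}) over $x$, with $\tilde G=G$. Since $\int K=1$, this gives
\begin{equation}
\label{nustar}
\nu\le\frac1{36}+2\int G^3 .
\end{equation}
Define $\kappa>0$ by $C_\kappa(0)=G(0)$ and take $h=C_\kappa$. Summation by
parts gives
\[
(h,K)=C_\kappa(0)-G(0)+\kappa^2(h,G)=\kappa^2(h,G).
\]
From $K\le\nu G$ we first obtain
$\kappa^2\le\frac1{36}+2\rid\int G^2=O(1/\eps)$. Thus $\eps\kappa\to0$, and
free integrals on the scale $\kappa$ equal their continuum values up to
factors $1+o(1)$. In particular $\gamma(\mu_*)=\kappa[1+o(1)]$. It remains to
exclude $\kappa\ge\kappa_1\equiv0.339$, so suppose that this inequality
holds. By (\ref{test}) and (\ref{nustar}),
\begin{equation}
\label{kappa}
\kappa^2\le\frac1{36}+2\int(1-\chi\theta)G^3+2\int\theta Q .
\end{equation}

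We need a lower bound on $(h,G)=\int_p\hat G/(\omega+\kappa^2)$. For given
$\int_p\hat G$ and $0\le\hat G\le1/\omega$, this integral is smallest when
$\hat G$ vanishes for $\omega<P^2$ and equals $1/\omega$ elsewhere. The value
of $G(0)$ fixes $P=(\pi\kappa/2)[1+o(1)]$. For small $\eps$ we get
\begin{equation}
(h,G)\ge\frac{\arctan(2/\pi)-o(1)}{2\pi^2\kappa}
\ge\frac1{4\pi\alpha\kappa},\qquad\alpha=2.78 .
\end{equation}
Since $\hat h\hat G\le\hat C_{\kappa_1}\hat C\le\omega^{-2}$, it follows that
\begin{equation}
\label{theta}
1-\theta\le4\pi\alpha\kappa Y,\qquad
\theta\preceq\frac{\alpha\kappa}{\kappa_1}f_\eps,\qquad
f_\eps=4\pi\kappa_1C_{\kappa_1}*C\to f=\frac{1-e^{-\kappa_1r}}{\kappa_1r}.
\end{equation}
Here $\|f\|^2=2\ln2/\kappa_1$.

By Lemma 2(ii) and (\ref{theta}),
\[
(1-\chi\theta)G\le\frac{\gamma(\mu_*)}{4\pi}+(1-\chi)C
+4\pi\alpha\kappa\,\chi CY .
\]
For small $\eps$ the second term is at most $0.639/(4\pi R)$, because
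$\max_{y>0}(1-e^{-y^2})/y<0.639$. In the third term $CY$ is bounded, and it
equals $[1+o(1)]/32\pi^2$ for $|x|\ge\sqrt\eps$. The comparison principle
gives
\[
\int\chi G^2\le\int\chi C^2\to\frac{R}{8\sqrt\pi},\qquad
\int_{|x|<\sqrt\eps}G^2\le\int e^{1-|x|^2/\eps}C^2\to0 .
\]
We insert these estimates, (\ref{bubble}) and (\ref{Qbound}) into
(\ref{kappa}). Up to a factor $1+o(1)$ on the right,
\begin{equation}
\kappa^2\le\frac1{36}+\frac2{\pi^3}\Big(\kappa+\frac{0.639}R\Big)
+\frac1{8\pi^2}\bigg[\frac{\sqrt\pi}4\alpha\kappa R
+0.198\,\frac{\alpha\kappa}{\kappa_1}\sqrt{\frac{2R\ln2}{\kappa_1}}
+0.595R\bigg].
\end{equation}
With $R=5/4$ this gives $\kappa^2\le0.0702+0.131\kappa$ for small $\eps$.
Hence $\kappa<0.3385$, contrary to the assumption. This proves
(\ref{gammastar}). $\square$

\medskip\noindent{\it Proof of part (b) of the Theorem.}
Suppose that $\sigma_L\to0$ along a subsequence. Passing to a further
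subsequence, we may assume that $\mu_L\to\mu$ and $G_L\to\tilde G$. Lemma
2(i) and monotonicity give $\mu\le\mu_c$, and (\ref{form}) gives
$\tilde G\preceq C$. Put
\[
D=C-\tilde G,\qquad\tilde\gamma=4\pi D(0)=4\pi(\rid-\rho)\le\gamma_- .
\]
If $\mu\ge\mu_*$, then $\gamma(\mu)<0.34$ by (\ref{gammastar}). If
$\mu<\mu_*$, then $\gamma(\mu)=\tilde\gamma$ by Lemma 2(iv). In both cases
$\gamma(\mu)\le\bar\gamma\equiv0.34$.

{\it Step 1: the infrared bound at distances of order $\xi$.}
We apply (\ref{test}) to $G=G^\mu$, taking for $h$ the kernel $h_\ell$ of
$e^{\ell^2\Delta/4}$. As $\eps\to0$,
\begin{equation}
\label{heat}
(h_\ell,C)\to\frac1{2\pi^{3/2}\ell},\qquad
f_\eps\equiv\frac{h_\ell*C}{(h_\ell,C)}\to
\Theta_\ell(r)=\int_0^1e^{-v^2r^2/\ell^2}{\rm d}v .
\end{equation}
The limit satisfies $1-\Theta_\ell\le r^2/3\ell^2$ and
$\|\Theta_\ell\|^2=\sqrt\pi\,\ell\ln(1+\sqrt2)$.

By Lemma 2(ii), $(h_\ell,G)\ge(h_\ell,C)-\bar\gamma/4\pi$. Choose $\ell$ and
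$\Gamma$ with $0<1/\Gamma<1-\sqrt\pi\,\ell\bar\gamma/2$. Then
$(h_\ell,C)\le\Gamma(h_\ell,G)$ for small $\eps$. Together with
$\hat G\le\hat C$ this implies
\[
\theta\preceq\Gamma f_\eps,\qquad1-\theta\le\Gamma(1-f_\eps).
\]
By convexity, $G^3\ge C^3-3C^2\bar\gamma/4\pi$. Therefore
\[
\int\theta\chi G^3\ge\int\chi C^3-\Gamma\int\chi(1-f_\eps)C^3
-\frac{3\bar\gamma}{4\pi}\int\chi C^2 .
\]
The last two integrals have finite limits. They are at most
$R^2/(96\pi^2\ell^2)$ and $R/(8\sqrt\pi)$, respectively. Combining this with
(\ref{test}) and Lemma 4, we find for small $\eps$
\begin{equation}
\label{nulow}
\nu\ge\nu_0\equiv2\int\chi C^3-\frac B{8\pi^2},
\end{equation}
where $B$ is any fixed number with
\begin{equation}
\label{B}
B>\Gamma\Big(\frac{R^2}{6\ell^2}+0.198\sqrt R\,\|\Theta_\ell\|\Big)
+0.595R+\frac{3\sqrt\pi}2\bar\gamma R .
\end{equation}
We take $R=1/2$, $\ell=1$ and $\Gamma=1.432$. The right-hand side is then
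below $0.3103+0.2975+0.4520$, so $B=1.06$ is allowed.

{\it Step 2: depletion at shorter distances.}
Let $\ell_0=Re^{-1-B}$ and
\begin{equation}
\label{h}
h=\int_0^{\ell_0}h_\ell\,\frac{\ell\,{\rm d}\ell}2\ge0,\qquad
\hat h=\frac{1-e^{-\ell_0^2\omega/4}}{\omega}\le\frac1\omega .
\end{equation}
The Fourier transform of $\tilde K$ is $\omega\hat D\ge0$, so
$(h,\tilde K)\le D(0)$. We test (\ref{Klow}) with $h$, use (\ref{nulow}), and
replace $\tilde G^3$ by $C^3$ with the comparison principle:
\begin{equation}
\label{II}
D(0)\ge I[\tilde G]=I[C]-I[D],\qquad
I[f]\equiv\nu_0(h,f)-2\int(h*f)\,C^3 .
\end{equation}
All these integrals converge absolutely, because $h*\tilde G\ge0$ and
$\int(h*\tilde G)C^3\le\int(h*C)C^3<\infty$.

In $I[C]$ the logarithms of the cut-off cancel. Indeed, the combination
$(h,C)\chi-h*C$ is bounded by a constant times $\min(|x|,1/|x|)$. This
follows from $0\le(h,C)-h*C\le Y$ and $h*C\le\ell_0^2C/4$. Frullani's
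integral gives $\int_0^\infty(\chi-\Theta_\ell)\,{\rm d}r/r=\ln(R/\ell)-1$.
With (\ref{heat}) we obtain
\begin{equation}
\label{IC}
I[C]\to\int_0^{\ell_0}\frac{{\rm d}\ell}{4\pi^{3/2}}\,
\frac{\ln(R/\ell)-1-B}{8\pi^2}=\frac{\ell_0}{32\pi^{7/2}} .
\end{equation}

To bound $I[D]$, put $\varphi=C_{1/3}^3\preceq C^3$. Since $h*D$ is positive
definite,
\[
I[D]\le\int_p\hat h\hat D\,(\nu_0-2\hat\varphi).
\]
With Euler's constant $\gamma_E$,
\[
8\pi^2[2\hat\varphi(0)-\nu_0]\to
B+\int_0^\infty(e^{-r}-\chi)\frac{{\rm d}r}r=B-\ln R-\frac{\gamma_E}2>0 .
\]
Next we use the cubic symmetry of $\varphi$ and the elementary bound
$1-\prod_i\cos p_ix_i\le\sum_i(x_i/\eps)^2(1-\cos\eps p_i)$. They give
\[
\hat\varphi(0)-\hat\varphi(p)\le\frac{\omega(p)}6\int|x|^2\varphi,\qquad
\int|x|^2\varphi\to\frac1{16\pi^2}.
\]
As $\omega\hat h\le1$, we conclude that $I[D]\le D(0)[1+o(1)]/48\pi^2$.
Equations (\ref{II}) and (\ref{IC}) now give
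\begin{equation}
\label{final}
\tilde\gamma\ge\frac{Re^{-1-B}}{8\pi^{5/2}\,[1+1/(48\pi^2)]}-o(1).
\end{equation}
For $R=1/2$ and $B=1.06$ the fraction exceeds $4.54\times10^{-4}$. For small
$\eps$ this contradicts $\tilde\gamma\le\gamma_-$, and the Theorem is proved.
$\square$
\medskip

The two steps can also be applied to $\tilde G=G^{\mu_c}$. Either
$\gamma(\mu_c)>10^{-3}$, or we may take $\bar\gamma=10^{-3}$, $R=1$,
$\ell=3/2$, $\Gamma=1.002$ and $B=0.98$. In both cases
$\gamma(\mu_c)>9.8\times10^{-4}$ for small $\eps$. Thus $\gamma_-$ can be
doubled unless the density jumps at $\mu_c$.

\section{Critical temperature and critical energy}
\label{energy}

We now fix the density $n$ and vary the temperature in the range $T\le2T_0$,
where $T_0$ is defined by $n_{\rm id}(T_0)=n$. For small $a_s$ the Theorem
applies throughout this range. It gives two temperatures, with a condensate
below the lower one and none above the upper one. The bounds on $T_c$ and
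$E_c$ below refer to this interval.

First let the cut-off follow the temperature, so that the ideal classical
field has the critical density $\zeta(3/2)/\lambda^3$ of the ideal Bose gas.
(A matching of this kind was proposed in \cite{Zawitkowski}.) This requires
$b=\Sigma\lambda/\zeta(3/2)$. Expanding (\ref{nc}) to first order gives
(\ref{law}) with
\begin{equation}
\label{c}
c=\frac{64\pi^2}{3\,\zeta(3/2)^{4/3}}\,\gamma_c\approx58.52\,\gamma_c .
\end{equation}
The same relation is used in \cite{AM} to obtain $c$ from the limit $b\to0$.
For all sufficiently small $a_sn^{1/3}$ we have proved
\begin{equation}
\label{Tc}
0.026\;a_sn^{1/3}\le\frac{T_c-T_0}{T_0}\le20\;a_sn^{1/3}.
\end{equation}
The Monte Carlo value $c=1.32$ corresponds to $\gamma_c=0.0226$, well inside
our interval. Within the classical field approximation, (\ref{Tc}) excludes a
negative shift, as predicted in \cite{Wilkens}. It also excludes a
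square-root law, as predicted in \cite{Huang}, and any shift of higher than
first order.

Next we keep the grid fixed and consider the energy. In a periodic box, the
energy density in units of $k_BT/\xi^3$ is
\[
e=-\Delta G_L(0)+\tfrac12\langle|\psi_0|^4\rangle
=\eps^{-3}+\rho_L^2-K_L(0)-w,\qquad
w=\rho_L^2-\tfrac12\langle|\psi_0|^4\rangle .
\]
We have $K_L(0)\ge0$ by (\ref{IR}). Equation (\ref{EOM}) gives $w\ge0$ and
$K_L(0)+2w=(2\rho_L-\mu_L)\rho_L$. In any limit with $\rho_L\to\rho$ and
$\mu_L\to\mu$, therefore,
\begin{equation}
\label{e}
0\le\eps^{-3}+\rho^2-e\le(2\rho-\mu)\rho .
\end{equation}

We claim that $2\rho-\mu=O(\ln\eps^{-1})$ whenever $|\rho-\rid|\le1$. This
range contains the transition. Inequality (\ref{nustar}) and the estimates
following it give
\begin{equation}
\label{mustar}
2\rid-\mu_*\le2\int\chi C^3+O(1)=\frac1{8\pi^2}\ln\frac1\eps+O(1),
\end{equation}
which proves the claim for $\mu\ge\mu_*$. For $\mu<\mu_*$ there is no
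condensate, and $2\rho-\mu=\nu(\mu)$ by Lemma 2(iv). Testing (\ref{Klow})
with the function (\ref{h}) gives
\[
\nu\,(h,\tilde G)\le1+2\int(h*C)C^3=O(\ln\eps^{-1}).
\]
Moreover $(h,\tilde G)\ge(h,C)-\ell_0^2/4$, which tends to
$\ell_0/(4\pi^{3/2})-\ell_0^2/4>0$. The claim follows.

In physical units (\ref{e}) now reads, for large volumes,
\begin{equation}
E=\frac{gN^2}V+Mk_BT\,\big[1+O(\eps^2\ln\eps^{-1})\big].
\end{equation}
The first term is the Hartree-Fock energy of the uncondensed gas. On a fixed
grid $n_{\rm id}\propto T$, and (\ref{nc}) gives
$T_c/T_0=1+\gamma_c\eps/\Sigma+O(\eps^2)$, where
$\eps=32\pi^2a_snb^2/\Sigma$ at $T_0$. Let $E_0=Mk_BT_0$ be the critical
energy of the ideal field. Since $32\pi^2/\Sigma^2\approx31.31$, for
sufficiently small $a_snb^2$ we obtain
\begin{equation}
\label{Ec}
0.014\;a_snb^2\le\frac{E_c-E_0-gN^2/V}{E_0}\le10.7\;a_snb^2 .
\end{equation}
This is the thermodynamic counterpart of the growth seen in \cite{Schmidt}.
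The term $gN^2/V$ would raise the critical energy even if $T_c$ did not move,
so an increase of $E_c$ alone does not fix the sign of the temperature shift.
Inequality (\ref{Ec}) shows that a positive first-order increase remains
after this term is removed.

As a by-product, (\ref{nulow}) at $\mu=\mu_c$ and (\ref{mustar}) locate the
critical chemical potential:
\begin{equation}
\mu_c=\frac{\Sigma}{2\pi\eps}-\frac1{8\pi^2}\ln\frac1\eps+O(1).
\end{equation}
The unit of $\mu$ is $256\pi^3(a_s/\lambda)^2k_BT$. For $b\propto\lambda$ the
logarithmic term is thus $32\pi(a_s/\lambda)^2\ln(a_s/\lambda)\,k_BT$, in
agreement with the perturbative matching calculation of \cite{AT}.

\section{Conclusions}
\label{summary}

We have proved that weak repulsion makes a uniform classical field condense
at a lower density, and at a higher temperature and energy, than the ideal
field. The shifts are of exactly first order in the scattering length. The
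bounds on the density shift do not depend on the cut-off and hold as it goes
to infinity. The main step was to localize the skeleton inequalities so that
they can be combined with the infrared bound at the transition itself.

Our results concern the nearest-neighbor grid in the grand canonical ensemble
at a fixed mean density. They do not address the ergodicity of the isolated
dynamics, or the spectral form of the kinetic energy used in \cite{Schmidt},
to which Ginibre's inequalities do not apply. The constants are far from the
Monte Carlo value, and we have not shown that $\gamma_c$ has a limit as
$\eps\to0$. The natural next step is to control the quantum corrections near
the transition, which would carry the lower bound in (\ref{Tc}) over to the
dilute Bose gas.

\end{document}
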